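\documentclass[reqno,10pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}
\usepackage{framed,xcolor}
\usepackage[colorlinks]{hyperref}

\definecolor{shadecolor}{gray}{0.9}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Set}{\mathsf{Set}}
\newcommand{\PSh}{\mathsf{PSh}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\gR}{\mathrel{\mathcal{R}}}
\newcommand{\gL}{\mathrel{\mathcal{L}}}
\newcommand{\gD}{\mathcal{D}}
\newcommand{\dn}{{\downarrow}}
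\newcommand{\ra}{\longrightarrow}

\begin{document}

\title{Toposes and groupoids of $*$-semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berger and Funk describe the classifying topos of a left involutive semigroup $S$ through an adjointness with semigroups over $S$. We construct such an adjointness for every $*$-semigroup. In particular, the locally involutive semigroups \'etale over a locally involutive $S$ form a presheaf topos. Its comparison with the classifying topos of the ordered groupoid of $S$ is an equivalence exactly when $S$ is left involutive. We find the largest class of $*$-semigroups for which the category $L(S)$ exists, and we characterize the toposes which this class presents. We also prove an ESN-correspondence that covers all left involutive and all finite locally involutive semigroups, and we show that it cannot be extended to all infinite ones.
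\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A $*$-semigroup is a semigroup with a unary operation satisfying $x^{**}=x$ and $xx^*x=x$. Berger and Funk \cite{BF} give two structure theorems for special classes of $*$-semigroups. The first says that, for a left involutive semigroup $S$, the topos $\B(S)$ of presheaves on a left cancellative category $L(S)$ is equivalent to the category of left involutive semigroups \'etale over $S$, and that this equivalence is part of an adjointness. For inverse $S$ the equivalence is due to Funk \cite{F} and was refined by Kudryavtseva and Lawson \cite{KL}. The second is an Ehresmann--Schein--Nambooripad (ESN) correspondence for quasi-involutive semigroups, following that of East and Azeef Muhammed \cite{EA} for regular $*$-semigroups. Our purpose is to extend both theorems and to locate the points at which they cease to hold.

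The adjointness turns out to need no hypothesis on the base. Write $\dd(x)=x^*x$, and call a pair $(r,t)$ \emph{exact} if $\dd(r)t=t$ and $\dd(rt)=\dd(t)$. For every $*$-semigroup $S$ and every set $N$ of exact pairs we construct a presheaf topos $\B_N(S)$ and functors
\[
\xymatrix{*\text{-Semigroups}/S \ar@/_3ex/[rr]_{\Gamma} \ar@{}[rr]|{\bot}
  && {\B_N(S)} \ar@/_3ex/[ll]_{\Lambda}}
\]
with invertible unit. The counit is invertible at $f:X\ra S$ precisely when $f$ is \'etale and the pairs in $N$ remain exact when lifted to $X$. Suitable choices of $N$ yield all $*$-semigroups \'etale over $S$, the locally involutive ones over a locally involutive $S$, and the left involutive ones over a left involutive $S$ (Thm.\ \ref{thm:adj}). The last case is \cite[Thm.\ 5.7]{BF}.

A locally involutive semigroup has an ordered groupoid, and hence a classifying topos. One might expect this to be the topos just obtained. We show that the comparison functor is an equivalence if and only if $S$ is left involutive (Thm.\ \ref{thm:sharp}). The category $L(S)$ has a wider range. It exists if and only if $S$ satisfies $\dd(xy)=\dd(\dd(x)y)$, in which case we call $S$ \emph{$\dd$-congruent}, and then it always presents the $\dd$-congruent semigroups \'etale over $S$. Complex matrices with the Moore--Penrose inverse are an example. We determine all toposes which arise in this way: they are the presheaf toposes on left cancellative categories whose subobjects form a regular poset in the sense of Grillet \cite{G} (Thm.\ \ref{thm:recog}). Some of them come from no left involutive semigroup (Ex.\ \ref{ex:FI}).

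As noted in \cite{BF}, the ESN-correspondence given there does not reach left involutive semigroups. We shall see that a mediator cannot encode these. Instead we let the projections act on both sides of the groupoid, as in the work of Lawson \cite{L21}, FitzGerald and Kinyon \cite{FK}, and Stokes \cite{St}. The most general results of this kind known to us are those of \cite{St}. They assume a match-up condition, which forces $\dd$-congruence or its dual. Our correspondence (Thm.\ \ref{thm:ESN}) holds for a class of locally involutive semigroups that we call \emph{tame}. This class contains those satisfying either congruence condition, and a counting argument shows that it contains \emph{every finite} locally involutive semigroup. Inverses are essential here, since Stokes has two non-isomorphic biunary semigroups of order four with the same category and the same actions. Some restriction is unavoidable as well. There are two non-isomorphic countable locally involutive semigroups which share their ordered groupoid and all term operations having at most one argument that is not a projection (Thm.\ \ref{thm:nogo}).

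\begin{figure}[ht]\caption{Inclusions between the classes considered}
\[
\xymatrix@C=3ex{
\text{quasi-involutive} \ar[r] & \text{left involutive} \ar[r]\ar[d]
 & \text{$\dd$-congruent} \ar[r] & \text{$*$-semigroup}\\
\text{finite locally involutive} \ar[r] & \text{tame} \ar[r]
 & \text{locally involutive} \ar[ur]}
\]
\end{figure}

\section{Classes of $*$-semigroups}

\subsection{Terminology}
\leavevmode\par\vspace{1ex}

We follow \cite{BF}, and allow semigroups to be empty. In a $*$-semigroup $X$ put $\dd(x)=x^*x$ and $\cc(x)=xx^*$. Then $x\in xX=\cc(x)X$ and $x^*X=\dd(x)X$. Idempotents are ordered by $e\leq f$ if $e=ef=fe$. A \emph{projection} is an idempotent $p$ with $p^*=p$. We write $\gR,\gL,\gD$ for Green's relations \cite[Ch.\ 2]{Ho}, so that $\cc(x)\gR x\gL\dd(x)$.

\begin{definition}
A pair $(x,z)$ of elements of a $*$-semigroup is
\begin{enumerate}
\item \emph{nested} if $\dd(x)z=z$, that is, if $z\in x^*X$;
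\item \emph{exact} if it is nested and $\dd(xz)=\dd(z)$;
\item \emph{special} if $\dd(x)=\cc(z)$, or if $z$ is a projection with $z\leq\dd(x)$.
\end{enumerate}
\end{definition}

Special pairs are nested. Any product $xy$ is the product of the nested pair $(x,\dd(x)y)$. A nested pair which satisfies
\begin{equation}\label{eq:rev}
(xz)^*=z^*x^*
\end{equation}
is exact, since then $\dd(xz)=z^*\dd(x)z=\dd(z)$.

In these terms, $X$ is \emph{left involutive} if \eqref{eq:rev} holds for all nested pairs, and \emph{locally involutive} if it holds for all special pairs. (The remaining clause of \cite[Def.\ 2.1]{BF}, where $x$ is a projection below $\cc(z)$, follows by considering the special pair $(z^*,x)$.) The latter notion is self-dual, while the dual of the former is called \emph{right involutive}. A \emph{quasi-involutive} semigroup is a locally involutive one in which $\cc(xy)\leq\cc(x)$ and $\dd(xy)\leq\dd(y)$.

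We call $X$ \emph{$\dd$-congruent} if all nested pairs are exact, that is, if $\dd(xy)=\dd(\dd(x)y)$. Dually, $X$ is \emph{$\cc$-congruent} if $\cc(xy)=\cc(x\cc(y))$. These are the usual congruence conditions for biunary semigroups, cf.\ \cite{St}.

\subsection{Basic properties and examples}
\leavevmode\par\vspace{1ex}

\begin{lemma}\label{lem:basic}
Let $X$ be a $*$-semigroup.
\begin{enumerate}
\item If $X$ is locally involutive, then $\dd(x)$ and $\cc(x)$ are projections, and \eqref{eq:rev} holds whenever $\cc(z)\leq\dd(x)$.
\item $X$ is left involutive if and only if it is locally involutive and $\cc(z)\leq\dd(x)$ for every nested pair $(x,z)$. In that case $\gR$-related projections are equal.
\item Quasi-involutive semigroups are left involutive. Left involutive and right involutive semigroups are $\dd$-congruent.
\end{enumerate}
\end{lemma}
\begin{proof}
1. The first claim is \eqref{eq:rev} for $(x^*,x)$ and $(x,x^*)$. If $q=\cc(z)\leq\dd(x)$, then $(xq)^*=qx^*$ and $\dd(xq)=q$. So $(xq,z)$ is special, and $(xz)^*=(xqz)^*=z^*qx^*=z^*x^*$.

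2. A left involutive semigroup is locally involutive. If $(x,z)$ is nested, then so is $(\dd(x),z)$, whence $z^*=z^*\dd(x)$ and $\cc(z)\leq\dd(x)$. The converse follows from 1. Two $\gR$-related projections form a nested pair in either order, so each is below the other.

3. A nested pair in a quasi-involutive semigroup has $\cc(z)=\cc(\dd(x)z)\leq\dd(x)$, so 2 applies. Left involutive semigroups are $\dd$-congruent by \eqref{eq:rev}. For any nested pair we have $\dd(xz)\gL xz\gL z\gL\dd(z)$, so the right involutive case follows from the dual of 2.
\end{proof}

By \cite[Prop.\ 2.11]{BF}, a locally involutive semigroup $S$ has an ordered groupoid $\sG(S)$. Its objects are the projections and its morphisms are the elements $x:\dd(x)\ra\cc(x)$, composed by multiplication. We have $x\leq y$ if $\dd(x)\leq\dd(y)$ and $x=y\dd(x)$. The restriction of $x$ to $p\leq\dd(x)$ is $xp$, and its corestriction to $p\leq\cc(x)$ is $px$.

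\begin{example}\label{ex:MP}
Let $*$ be the Moore--Penrose inverse on $M_n(\mathbb C)$. Then $\dd(x)$ is the orthogonal projection with the same kernel as $x$. As $xy$ and $\dd(x)y$ have the same kernel, $M_n(\mathbb C)$ is $\dd$-congruent. It is not locally involutive for $n\geq2$. Otherwise $\cc(xp)=xpx^{-1}$ would be an orthogonal projection for every invertible $x$ and every orthogonal projection $p$.
\end{example}

\begin{example}\label{ex:two}
Let a group $H$ act on the right of a set $A$ in two ways, $\cdot_+$ and $\cdot_-$. On $A\times H\times\{+,-\}$ put
\[
(a,h,\sigma)(b,k,\tau)=(a,hk,\tau)\,,\qquad (a,h,\sigma)^*=(a\cdot_\sigma h,h^{-1},\sigma)\,.
\]
The element $(a,h,\sigma)$ has codomain $(a,1,\sigma)$ and domain $(a\cdot_\sigma h,1,\sigma)$. Distinct idempotents are incomparable. So the special pairs are the $((a,h,\sigma),(a\cdot_\sigma h,k,\sigma))$, and these satisfy \eqref{eq:rev}. If $a\cdot_+h\neq a\cdot_-h$, then the nested pair $((a,h,+),(a\cdot_+h,1,-))$ is not exact. Take $|A|=|H|=2$ with two different actions, and multiply by the opposite semigroup. The result is a locally involutive semigroup of order $64$ which is neither $\dd$- nor $\cc$-congruent.
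\end{example}

\section{The adjointness over an arbitrary $*$-semigroup}

In this section $S$ is any $*$-semigroup.

\subsection{\'Etale $*$-homomorphisms as presheaves}
\leavevmode\par\vspace{1ex}

A \emph{left $*$-homomorphism} $\psi:X\ra Y$ is a map which preserves $*$ and satisfies $\psi(xz)=\psi(x)\psi(z)$ for nested pairs. It sends $xX$ into $\psi(x)Y$, and so preserves nested pairs. The category $\cX(S)$ has the $*$-homomorphisms $f:X\ra S$ as objects, and the left $*$-homomorphisms over $S$ as morphisms. An object $f$ is \emph{\'etale} if $f:xX\ra f(x)S$ is bijective for all $x$.

\begin{remark}\label{rem:iso}
Let $\psi:f\ra g$ be a morphism of $\cX(S)$ with $g:Y\ra S$ \'etale. Then $\psi(xy)$ and $\psi(x)\psi(y)$ lie in $\psi(x)Y$ over the same element of $S$, so $\psi$ is a $*$-homomorphism, cf.\ \cite[Prop.\ 3.11]{BF}. If $\psi$ is invertible in $\cX(S)$, it is therefore a $*$-isomorphism.
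\end{remark}

Let $F(S)$ be the category whose objects are the elements of $S$, with generating morphisms
\[
i^r_t:t\ra r\quad(t\in rS)\,,\qquad j_r:r^*\ra r\,,
\]
and relations $i^r_r=1$, $i^r_t\,i^t_u=i^r_u$ and $j_r\,j_{r^*}=1$. The morphism
\[
k_r=j_r\,i^{r^*}_{\dd(r)}:\dd(r)\ra r
\]
is invertible because $\dd(r)\gR r^*$. We write $a.u$ for the transition of an element $a$ of a presheaf along a morphism $u$. For a presheaf $P$ on $F(S)$ put
\[
\Lambda(P)=\{(r,a)\mid r\in S,\ a\in P(r)\}\,,\quad
(r,a)(s,b)=(rs,a.i^r_{rs})\,,\quad (r,a)^*=(r^*,a.j_r)\,.
\]
The next statement recasts the involutive $S$-sets of \cite[Thm.\ 3.20(a)]{BF}.

\begin{lemma}\label{lem:free}
The first projection $\Lambda(P)\ra S$ is an \'etale $*$-homomorphism. The functor $\Lambda:\PSh(F(S))\ra\cX(S)$ is full and faithful, and its essential image consists of the \'etale objects.
\end{lemma}
\begin{proof}
The relations of $F(S)$ give associativity, $xx^*x=x$ and $x^{**}=x$. We have
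\begin{equation}\label{eq:ideal}
(r,a)\Lambda(P)=\{(t,a.i^r_t)\mid t\in rS\}\,,
\end{equation}
since $(t,a.i^r_t)$ is the product of $(r,a)$ and $(r^*t,a.j_ri^{r^*}_{r^*t})$. Thus the projection is \'etale.

A natural transformation $P\ra Q$ induces a $*$-homomorphism over $S$. Conversely, a morphism $\Lambda(P)\ra\Lambda(Q)$ is a family of maps $P(r)\ra Q(r)$. The family commutes with the $j_r$ because $*$ is preserved, and with the $i^r_t$ by \eqref{eq:ideal}.

For an \'etale $f:X\ra S$ put $P_f(r)=f^{-1}(r)$. Let $x.j_r=x^*$, and let $x.i^r_t$ be the unique element of $xX$ over $t$. This is a presheaf on $F(S)$, and $x\mapsto(f(x),x)$ is a $*$-isomorphism $X\ra\Lambda(P_f)$. By Rem.\ \ref{rem:iso} the essential image contains only \'etale objects.
\end{proof}

\begin{definition}
Let $N$ be a set of exact pairs of $S$. An \'etale $f:X\ra S$ is \emph{$N$-\'etale} if every nested pair of $X$ whose image lies in $N$ is exact. Let $L_N(S)$ be the quotient of $F(S)$ by the relations
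\begin{equation}\label{eq:rel}
i^r_{rt}\,k_{rt}=k_r\,i^{\dd(r)}_t\,k_t\;:\;\dd(t)\ra r
\end{equation}
for $(r,t)\in N$. Put $\B_N(S)=\PSh(L_N(S))$, a full subcategory of $\PSh(F(S))$. When $N$ is the set of all exact pairs we write $\B(S)$.
\end{definition}

\begin{lemma}\label{lem:N}
An \'etale $f$ is $N$-\'etale if and only if $P_f$ belongs to $\B_N(S)$.
\end{lemma}
\begin{proof}
In $P_f$ we have $x.k_r=\dd(x)$. Let $(r,t)\in N$ and $f(x)=r$. Then $z=\dd(x).i^{\dd(r)}_t$ is the only element over $t$ for which $(x,z)$ is nested, and $x.i^r_{rt}=xz$. So the two sides of \eqref{eq:rel} send $x$ to $\dd(xz)$ and to $\dd(z)$.
\end{proof}

\begin{lemma}\label{lem:classes}
Let $f:X\ra S$ be \'etale.
\begin{enumerate}
\item Let $S$ be locally involutive and $N$ its set of special pairs. Then $f$ is $N$-\'etale if and only if $X$ is locally involutive.
\item Let $S$ be $\dd$-congruent, resp.\ left involutive, and $N$ its set of nested pairs. Then $f$ is $N$-\'etale if and only if $X$ is $\dd$-congruent, resp.\ left involutive.
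\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $(x,z)$ is exact and that its image satisfies \eqref{eq:rev}. Then $(xz)^*$ and $z^*x^*$ lie in $\dd(z)X$ over the same element, so $(x,z)$ satisfies \eqref{eq:rev}. As $f$ preserves nested pairs and special pairs, this proves 2 and the forward implication of 1.

Now let $X$ be locally involutive, and let $(x,z)$ be nested with special image $(r,t)$. If $\dd(r)=\cc(t)$, then $\dd(x)=\cc(z)$ because both lie in $x^*X$. If $t$ is a projection below $\dd(r)$, then $z$, $\cc(z)$ and $z\dd(x)$ lie in $zX$ over $t$. They are therefore equal, and $z$ is a projection below $\dd(x)$. In both cases $(x,z)$ is special, hence exact.
\end{proof}

\subsection{The two adjoints of $\Lambda$}
\leavevmode\par\vspace{1ex}

Let $\widehat r$ be the presheaf on $L_N(S)$ represented by $r$. For an object $f:X\ra S$ of $\cX(S)$ define a presheaf on $L_N(S)$ by
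\[
\Gamma(f)(r)=\cX(S)(\Lambda(\widehat r),f)\,.
\]

\begin{shaded}
\begin{theorem}\label{thm:adj}
Let $S$ be any $*$-semigroup and $N$ any set of exact pairs of $S$. The functor $\Lambda:\B_N(S)\ra\cX(S)$ has the right adjoint $\Gamma$, and it has a left adjoint as well. The unit of $\Lambda\dashv\Gamma$ is invertible, and the counit is invertible at $f$ if and only if $f$ is $N$-\'etale.

In particular, let $\mathcal V$ be the class of all $*$-semigroups, or of the locally involutive, the $\dd$-congruent, or the left involutive ones. For $S$ in $\mathcal V$, the \'etale $*$-homomorphisms $X\ra S$ with $X$ in $\mathcal V$ form a presheaf topos which is reflective and coreflective in $\cX(S)$.
\end{theorem}
\end{shaded}
\begin{proof}
A presheaf $P$ is the pointwise colimit of the representables $\widehat r\ra P$ over it. So the set $\Lambda(P)$ is the colimit of the corresponding sets $\Lambda(\widehat r)$. A natural transformation $P\ra\Gamma(f)$ is the same as a cocone of morphisms $\Lambda(\widehat r)\ra f$. Such a cocone is induced by a unique map of sets $\psi:\Lambda(P)\ra X$, which lies over $S$ and preserves $*$.

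Let $(x,z)$ be a nested pair of $\Lambda(P)$, with $x=(r,a)$. The $*$-homomorphism $\Lambda(\widehat r)\ra\Lambda(P)$ determined by $a$ sends $x_0=(r,1_r)$ to $x$. By \eqref{eq:ideal} it maps $x_0^*\Lambda(\widehat r)$ onto $x^*\Lambda(P)$. So $(x,z)$ is the image of a nested pair of $\Lambda(\widehat r)$, whence $\psi(xz)=\psi(x)\psi(z)$. Thus $\psi$ is a morphism of $\cX(S)$, which proves $\Lambda\dashv\Gamma$.

The unit is invertible because $\Lambda$ is full and faithful. The counit is then invertible exactly on the essential image of $\Lambda$. This consists of the $N$-\'etale objects by Rem.\ \ref{rem:iso} and Lems.\ \ref{lem:free} and \ref{lem:N}.

A morphism $f\ra\Lambda(P)$ is a family of elements $a_x\in P(f(x))$, $x\in X$, such that $a_{x^*}=a_x.j_{f(x)}$, and $a_{xz}=a_x.i^{f(x)}_{f(xz)}$ for nested pairs. The left adjoint sends $f$ to the presheaf with these generators and relations.

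For the last assertion take $N=\emptyset$, or $N$ as in Lem.\ \ref{lem:classes}.
\end{proof}

\subsection{Comparison with $L(S)$ and with the ordered groupoid}
\leavevmode\par\vspace{1ex}

The definition of $L(S)$ in \cite{BF} can be attempted for any $S$. The objects are the idempotents $\dd(s)$. A morphism $\dd(s)\ra e$ is an element $s$ with $es=s$. Composition is multiplication.

To tell morphisms of $L_N(S)$ apart we use a functor $R:L_N(S)\ra\Set$. It sends $r$ to $rS$, each $i^r_t$ to an inclusion, and $j_r$ to left multiplication by $r$. It is well defined, since both sides of \eqref{eq:rel} become left multiplication by $rt$.

\begin{proposition}\label{prop:LS}
$L(S)$ is a category if and only if $S$ is $\dd$-congruent. In that case, with $N$ the set of all nested pairs,
\[
\Psi:L(S)\ra L_N(S)\,,\qquad \Psi(e)=e\,,\quad\Psi(s:\dd(s)\ra e)=i^e_s\,k_s\,,
\]
is an equivalence. Hence $\PSh(L(S))\simeq\B(S)$ is equivalent to the category of $\dd$-congruent semigroups \'etale over $S$.
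\end{proposition}
\begin{proof}
The pairs $(t,s)$ underlying composable morphisms are the nested pairs, and $ts$ has the correct domain just when $(t,s)$ is exact. In that case exactness of $(s^*,s)$ gives $\dd(e)=e$ for $e=\dd(s)$, so $e$ serves as an identity.

For composable $t:e\ra e'$ and $s:\dd(s)\ra e$, relation \eqref{eq:rel} gives
\begin{equation}\label{eq:functor}
\Psi(t)\Psi(s)=i^{e'}_t\,k_t\,i^e_s\,k_s=i^{e'}_t\,i^t_{ts}\,k_{ts}=\Psi(ts)\,.
\end{equation}
The image $k_e$ of the identity of $e$ is thus idempotent and invertible, so $k_e=1$. The functor $\Psi$ is faithful because $R\Psi(s)$ sends $\dd(s)$ to $s$. It is essentially surjective because each $k_r$ is invertible. Finally, \eqref{eq:rel} for $(r,r^*t)$ and the definition of $k_r$ give
\[
k_r^{-1}\,i^r_t\,k_t=\Psi(r^*t:\dd(t)\ra\dd(r))\,,\qquad
k_r^{-1}\,j_r\,k_{r^*}=\Psi(r^*:\cc(r)\ra\dd(r))\,.
\]
Hence $k_r^{-1}uk_t$ is in the image of $\Psi$ for every morphism $u:t\ra r$. As $k_e=1$ for objects $e$ of $L(S)$, the functor $\Psi$ is full.
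\end{proof}

If we identify $P(r)$ with $P(\cc(r))$ along $i^r_{\cc(r)}$, then $\Lambda$ is given by the formulas of \cite[\S4.3]{BF}. So for left involutive $S$ we recover the topos and the adjointness of \cite{BF}.

Now let $S$ be locally involutive. The classifying topos of $\sG(S)$ is the topos of presheaves on Lawson's category $L(\sG(S))$, cf.\ \cite{L4,F}. Its objects are the projections, and its morphisms $\dd(s)\ra e$ are the elements $s$ with $\cc(s)\leq e$, composed by multiplication. For an \'etale $f:X\ra S$ with $X$ locally involutive, consider the \emph{fiber presheaf} $e\mapsto f^{-1}(e)$. Transition along $s$ sends $u$ to the domain of the element of $uX$ over $s$.

\begin{shaded}
\begin{theorem}\label{thm:sharp}
Let $S$ be locally involutive. Fiber presheaves define a functor from the topos of locally involutive semigroups \'etale over $S$ to the classifying topos of $\sG(S)$. This functor is an equivalence if and only if $S$ is left involutive.
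\end{theorem}
\end{shaded}
\begin{proof}
Let $N$ be the set of special pairs. We claim that \eqref{eq:rel} holds in $L_N(S)$ whenever $\cc(t)\leq\dd(r)$. Such a pair is exact by Lem.\ \ref{lem:basic}(1). Let $X$ be locally involutive and \'etale over $S$, and let $(x,z)$ be a nested pair over $(r,t)$. Then $\cc(z)\dd(x)=\cc(z)$, as both lie in $zX$ over $\cc(t)$. So $\cc(z)\leq\dd(x)$, and $(x,z)$ is exact. By Lems.\ \ref{lem:N} and \ref{lem:classes}, the two sides of \eqref{eq:rel} act alike in every presheaf on $L_N(S)$. The Yoneda lemma proves the claim.

The computation \eqref{eq:functor} now shows that $\Psi(s)=i^e_sk_s$ defines a functor $L(\sG(S))\ra L_N(S)$. The fiber presheaf of $f$ is the restriction of $P_f$ along $\Psi$.

If $S$ is left involutive, then Lem.\ \ref{lem:basic}(2) shows that $L(\sG(S))=L(S)$ and that the claim covers all nested pairs. So $\Psi$ is an equivalence by Prop.\ \ref{prop:LS}.

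Conversely, suppose that restriction along $\Psi$ is an equivalence. Then so is its left adjoint, which agrees with $\Psi$ on representables. Hence $\Psi$ is full. For a nested pair $(r,t)$ we may therefore write $i^{\dd(r)}_{\cc(t)}=\Psi(s)$ with $\dd(s)=\cc(t)$ and $\cc(s)\leq\dd(r)$. Applying $R$ and evaluating at $\cc(t)$ gives $s=\cc(t)$. Thus $\cc(t)\leq\dd(r)$, and $S$ is left involutive by Lem.\ \ref{lem:basic}(2).
\end{proof}

\section{The toposes of $\dd$-congruent semigroups}

\subsection{Regular posets of subobjects}
\leavevmode\par\vspace{1ex}

We use notions due to Grillet \cite{G}. Write $\dn q$ for a principal ideal in a poset. Call an order-preserving map $\phi$ \emph{normal} if for each $q$ there is $q_0\leq q$ such that $\phi$ restricts to an isomorphism $\dn q_0\ra\dn\phi(q)$. Normal maps preserve minimal elements. They also compose: choose a witness for the second map below $\phi(q)$, and take its preimage in $\dn q_0$. A poset is \emph{regular} if it has a normal retraction onto each of its principal ideals.

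Let $L$ be a small left cancellative category. Write $\Sub(a)$ for the poset of subobjects $[g]$ of an object $a$, and $\Sub(L)$ for the disjoint union of these posets. Then $\Sub(L)$ is regular if and only if each $\Sub(a)$ is regular and there is a normal map $\Sub(a)\ra\Sub(b)$ for all $a,b$. So this property is invariant under equivalence of categories.

\begin{lemma}\label{lem:nec}
Let $S$ be $\dd$-congruent. Then $L(S)$ is left cancellative, and $[s]\mapsto sS$ identifies $\Sub(e)$ with the poset of principal right ideals contained in $eS$. Each map $tS\mapsto rtS$ is normal, and $\Sub(L(S))$ is regular.
\end{lemma}
\begin{proof}
For composable $t,s$ we have $s=t^*(ts)$, which gives cancellation. Let $s,t$ be morphisms with codomain $e$. If $s\in tS$, then $s=t(t^*s)$ is a factorization in $L(S)$, because $(t,t^*s)$ is exact. The converse is clear, so $\Sub(e)$ is as stated.

Given $r,t$, put $t_0=t(rt)^*rt\in tS$. Left multiplications by $r$ and by $t(rt)^*$ are inverse isomorphisms between the right $S$-sets $t_0S$ and $rtS$. This proves normality. A normal retraction of $\Sub(L(S))$ onto $\dn sS\subseteq\Sub(e)$ is obtained by sending $tS$, in any summand, to $\cc(s)tS\in\Sub(e)$.
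\end{proof}

\subsection{From left cancellative categories to $*$-semigroups}
\leavevmode\par\vspace{1ex}

Throughout this subsection $L$ is a nonempty small left cancellative category with $\Sub(L)$ regular. We first adjoin retractions to $L$. The outcome resembles a normal category in the sense of Nambooripad \cite{N}.

\begin{lemma}\label{lem:C}
There is a small category $C\supseteq L$ with the same objects such that:
\begin{enumerate}
\item all hom-sets of $C$ are nonempty, and each morphism of $L$ has a retraction in $C$;
\item each morphism of $C$ has the form $gu$ with $g\in L$ and $u$ a split epimorphism;
\item if $gu=g'v$, with $g,g'\in L$ and $u$ a split epimorphism, then $g=g'h$ and $v=hu$ for some $h\in L$.
\end{enumerate}
In particular, the factorization in {\em 2} is unique up to an isomorphism of $L$.
\end{lemma}
\begin{proof}
Fix an infinite set $A$ at least as large as the set of morphisms of $L$. Let $M_a$ be the set of pairs $(h,n)$, where $h$ is a morphism with codomain $a$ and $n\in A$. All fibers of the map $M_a\ra\Sub(a)$, $(h,n)\mapsto[h]$, have cardinality $|A|$. Let $C(a,b)$ consist of the maps $M_a\ra M_b$ which cover a normal map $\phi:\Sub(a)\ra\Sub(b)$ and carry the fiber over each $q$ bijectively to the fiber over $\phi(q)$. Every normal map has such a lift.

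A morphism $g$ of $L$ acts by $(h,n)\mapsto(gh,n)$. By left cancellation this is a bijection onto the part of the target lying over $\dn[g]$, and it covers an isomorphism onto $\dn[g]$. In this way $L$ becomes a subcategory of $C$.

1. Hom-sets are nonempty by regularity. Given $g:b\ra a$, choose a normal retraction of $\Sub(a)$ onto $\dn[g]\cong\Sub(b)$. Lift it by $g^{-1}$ over $\dn[g]$, and by arbitrary bijections of fibers elsewhere.

2. Let $t\in C(a,b)$ cover $\phi$, and write $\phi([1_a])=[g]$. By normality the image of $\phi$ is $\dn[g]$. So $t$ and $g$ have the same image, and $u=g^{-1}t$ belongs to $C$. Choose $q_0$ such that $\phi:\dn q_0\ra\dn[g]$ is an isomorphism. Then $u$ is bijective on the part of $M_a$ over $\dn q_0$, and the inverse of this bijection is a section of $u$ in $C$.

3. As $u$ is surjective, the elements $(g,n)$ lie in the image of $g'$. So $g=g'h$ with $h\in L$, and $v=hu$ because $g'$ is injective. If $v$ is also a split epimorphism, then $h$ is invertible by symmetry and left cancellation.
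\end{proof}

We now form a Rees matrix semigroup over $C$ and obtain its involution from a matching. Matchings have been used to pair elements with inverses in finite semigroups by Higgins \cite{Hi}.

\begin{proposition}\label{prop:real}
There is a $\dd$- and $\cc$-congruent $*$-semigroup $S$ with $L(S)\simeq L$.
\end{proposition}
\begin{proof}
\emph{The semigroup.} Let $K$ be an abelian group of infinite cardinality $\kappa$, at least the number of morphisms of $C$. For objects $a,b$ choose a map $\mu_{ab}:K\ra C(a,b)$ all of whose fibers have cardinality $\kappa$. Let $I$ be the set of pairs $\alpha=(a_\alpha,n_\alpha)$ of an object and an element of $K$. Put
\[
m_{\beta\alpha}=\mu_{a_\alpha a_\beta}(n_\alpha+n_\beta):a_\alpha\ra a_\beta\,.
\]
For fixed $\alpha$, every morphism with domain $a_\alpha$ equals $m_{\beta\alpha}$ for $\kappa$ indices $\beta$. For fixed $\beta$, every morphism with codomain $a_\beta$ equals $m_{\beta\alpha}$ for $\kappa$ indices $\alpha$. Define a semigroup of cardinality $\kappa$ by
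\[
S=\{(\alpha,t,\beta)\mid t\in C(a_\beta,a_\alpha)\}\,,\qquad
(\alpha,t,\beta)(\alpha',t',\beta')=(\alpha,t\,m_{\beta\alpha'}\,t',\beta')\,.
\]
We write elements as $(\alpha,gu,\beta)$, factored as in Lem.\ \ref{lem:C}(2). Then
\begin{equation}\label{eq:R}
(\alpha,gu,\beta)\in(\alpha',g'u',\beta')S\iff\alpha=\alpha'\text{ and }g=g'h\text{ for some }h\in L\,.
\end{equation}
Necessity is Lem.\ \ref{lem:C}(3). For sufficiency multiply on the right by $(\gamma,\sigma hu,\beta)$, where $m_{\beta'\gamma}=1$ and $\sigma$ is a section of $u'$. So the $\gR$-classes correspond to the pairs $(\alpha,[g])$.

Put $x\sim y$ if $x=(\alpha,gv,\beta)$ and $y=(\alpha',g'v,\beta)$ for some $g,g'\in L$ and $v\in C$. By existence and uniqueness of factorizations, the elements related to $(\alpha,gu,\beta)$ are exactly the $(\alpha',g'u,\beta)$ with $g'\in L$. Hence $\sim$ is an equivalence relation, and by its definition it is a right congruence. It is contained in $\gL$, because $y=(\alpha',g'\rho,\gamma)x$ when $m_{\gamma\alpha}=1$ and $\rho$ is a retraction of $g$.

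\emph{The matching.} The element $(\alpha,gu,\beta)$ is idempotent if and only if $u\,m_{\beta\alpha}\,g=1$. The $\gR$-class of any $(\alpha,gu,\beta)$ contains the idempotents $(\alpha,g,\beta')$ for which $m_{\beta'\alpha}$ is a retraction of $g$. These lie in $\kappa$ different $\sim$-classes. Its $\sim$-class contains the idempotents $(\alpha',u,\beta)$ for which $m_{\beta\alpha'}$ is a section of $u$. These lie in $\kappa$ different $\gR$-classes.

List the classes of both kinds in a sequence of length $\kappa$, and choose idempotents by transfinite recursion. If the current class contains no chosen idempotent, choose one in it whose class of the other kind contains none either. This is possible because fewer than $\kappa$ choices have been made. We obtain a set $E$ of idempotents which meets each $\gR$-class and each $\sim$-class exactly once.

\emph{The involution.} Given $x$, take $e,e'\in E$ with $e\gR x\sim e'$. Since $e\gR x\gL e'$, there is a unique inverse $x^*$ of $x$ with $xx^*=e$ and $x^*x=e'$ \cite[Thm.\ 2.3.4]{Ho}. We have $x^*\gR e'$ and $x^*=e'x^*\sim xx^*=e$. By uniqueness $x^{**}=x$. Thus $S$ is a $*$-semigroup in which $\cc(x)$ and $\dd(x)$ are the members of $E$ in the $\gR$-class and in the $\sim$-class of $x$. It is $\dd$-congruent because $\sim$ is a right congruence, and $\cc$-congruent because $\gR$ is a left congruence.

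\emph{The equivalence.} The objects of $L(S)$ are the elements of $E$. Fix factorizations $e=(\alpha_e,g_eu_e,\beta_e)$, and let $b_e$ be the domain of $g_e$. A morphism $e'\ra e$ is an element $s\sim e'$ of $eS$. By \eqref{eq:R} these are exactly the elements
\[
(\alpha_e,\,g_e\,h\,u_{e'},\,\beta_{e'})\,,\qquad h\in L(b_{e'},b_e)\,.
\]
Here $h$ is unique, as $g_e$ is monic and $u_{e'}$ is epic. Since $u_e\,m_{\beta_e\alpha_e}\,g_e=1$, multiplication of such elements corresponds to composition in $L$. So $e\mapsto b_e$ is a full and faithful functor $L(S)\ra L$. It is essentially surjective, because $b_e\cong a_\alpha$ for $e=\cc(\alpha,1,\alpha)$.
\end{proof}

\begin{shaded}
\begin{theorem}\label{thm:recog}
For a small category $L$ the following are equivalent:
\begin{enumerate}
\item $\PSh(L)\simeq\B(S)$ for a $\dd$-congruent $*$-semigroup $S$;
\item $L$ is left cancellative and $\Sub(L)$ is a regular poset;
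\item $L\simeq L(S)$ for a $*$-semigroup $S$ which is both $\dd$- and $\cc$-congruent.
\end{enumerate}
\end{theorem}
\end{shaded}
\begin{proof}
$1\Rightarrow2$. By Prop.\ \ref{prop:LS}, $L$ and $L(S)$ have equivalent idempotent completions. A left cancellative category is its own completion, as its idempotents are identities. So $L$ embeds in $L(S)$, is left cancellative, and is therefore equivalent to $L(S)$. Now apply Lem.\ \ref{lem:nec}.

$2\Rightarrow3$. This is Prop.\ \ref{prop:real}; for empty $L$ take $S$ empty.

$3\Rightarrow1$. This follows from Prop.\ \ref{prop:LS}.
\end{proof}

\begin{example}\label{ex:FI}
Let $L$ be the category of injections between the sets $\{1\}$, $\{1,2\}$ and $\{1,2,3\}$. Subobjects are nonempty subsets, and direct image along any map of sets is normal. So $\Sub(L)$ is regular, and Thm.\ \ref{thm:recog} applies.

However, $\PSh(L)$ is not the classifying topos of a left involutive semigroup $S$. Otherwise $L\simeq L(S)$, as in the proof above. Let $s:e\ra e$ correspond to the transposition $(1\,2)$ of $\{1,2,3\}$. Let $p,q\leq e$ be the projections corresponding to the subobjects $\{1,2\}$ and $\{3\}$, so that $spS=pS$ and $sqS=qS$. By Lem.\ \ref{lem:basic}(2) we have $p=\cc(sp)=sps^*$, whence $ps=sp$. Therefore $s$ fixes $pqS$. By Lem.\ \ref{lem:nec}, $pqS$ is a minimal subobject below $pS$. It thus corresponds to $\{1\}$ or $\{2\}$, and neither is fixed.
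\end{example}

\section{ESN-correspondence for tame semigroups}

\subsection{Tame semigroups}
\leavevmode\par\vspace{1ex}

\begin{definition}
A locally involutive semigroup is \emph{tame} if, for every element $x$ and projection $q$:
\begin{enumerate}
\item $\dd(x)q=q$ implies $xq=p_1\cdots p_ng$ for some $g$ with $\dd(g)=q$;
\item $q\cc(x)=q$ implies $qx=gp_1\cdots p_n$ for some $g$ with $\cc(g)=q$.
\end{enumerate}
Here $n\geq0$ and the $p_i$ are projections.
\end{definition}

\begin{lemma}\label{lem:tame}
A locally involutive semigroup which is $\dd$-congruent or $\cc$-congruent is tame.
\end{lemma}
\begin{proof}
By duality assume it is $\dd$-congruent. In 1 take $g=xq$. In 2 put $z=qx$. Then $zx^*=q$, so $(z^*,q)$ is nested, and $g=(z^*q)^*$ has $\cc(g)=q$. Finally $g\dd(z)=gz^*qz=gg^*z=z$.
\end{proof}

Ex.\ \ref{ex:two} shows that the next result does not follow from this lemma.

\begin{proposition}\label{prop:finite}
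A locally involutive semigroup $S$ with finite $\gD$-classes is tame.
\end{proposition}
\begin{proof}
Fix a projection $q$, with $\gL$-class $Z$ and $\gD$-class $D$. If $\dd(x)q=q$, then $xq\in Z$. By duality it suffices to write each element of $Z$ as $p_1\cdots p_ng$ with $\dd(g)=q$.

Let $p\gL p'$ be projections. Left multiplication by $p'$ is a bijection
\[
\{z\in Z\mid z\gR p\}\ra\{z\in Z\mid z\gR p'\}\,,
\]
whose inverse is left multiplication by $p$. These bijections generate an equivalence relation on $Z$, whose classes we call \emph{blocks}. We must show that every block contains an element with domain $q$.

Let $\Omega$ be the finite set of pairs $(p,z)$, where $z\in Z$ and $p$ is a projection with $p\gR z$. The groupoid $\sG(S)$ acts on $\Omega$: a morphism $g$ sends $(\dd(g),z)$ to $(\cc(g),gz)$. The action is free, because $zz^*\dd(g)=\dd(g)$ gives $g=(gz)z^*\dd(g)$. For a block $B$ and an orbit $O$, let $n_B(O)$ be the number of $(p,z)\in O$ with $z\in B$. The vector $n_B$ is nonzero, since $(\cc(z),z)\in\Omega$ for all $z\in Z$. By freeness,
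\[
\langle n_B,n_{B'}\rangle=\sum_O n_B(O)\,n_{B'}(O)
=\#\{(g,z)\in D\times B\mid \dd(g)\gR z,\ gz\in B'\}\,.
\]

Choose a projection $p_\lambda$ in each $\gL$-class $\lambda\subseteq D$, and put $B_\lambda=\{z\in B\mid z\gR p_\lambda\}$. For $g\in\lambda$, the map $z\mapsto p_\lambda z$ is a bijection from $\{z\in B\mid z\gR\dd(g)\}$ to $B_\lambda$, and it does not change $gz$. For $z\in B_\lambda$, Green's lemma says that $g\mapsto gz$ is a bijection $\lambda\ra Z$. Consequently
\[
\langle n_B,n_{B'}\rangle=\sum_\lambda\sum_{z\in B_\lambda}\#\{g\in\lambda\mid gz\in B'\}=w(B)\,|B'|\,,
\qquad w(B)=\sum_\lambda|B_\lambda|\,.
\]
Multiplying by the same formula with $B$ and $B'$ exchanged gives
\[
\langle n_B,n_{B'}\rangle^2=w(B)|B|\cdot w(B')|B'|=\langle n_B,n_B\rangle\langle n_{B'},n_{B'}\rangle\,.
\]
This is equality in the Cauchy--Schwarz inequality. So the vectors $n_B$ are proportional, and they all have the same support. The orbit of $(q,q)$ lies in the support of one of them, hence of all. This orbit is $\{(\cc(g),g)\mid\dd(g)=q\}$, so every block contains an element with domain $q$.
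\end{proof}

\subsection{Ordered groupoids with mediating biaction}
\leavevmode\par\vspace{1ex}

Let $\G$ be an ordered groupoid, with composition $\circ$ and with objects identified with identities. A \emph{biaction} on $\G$, in the sense of \cite{St}, consists of maps $(p,x)\mapsto px$ and $(x,p)\mapsto xp$, for $p\in\G_0$ and $x\in\G_1$, with values in $\G_1$. One requires that
\[
(px)q=p(xq)\,,\qquad \cc(x)x=x=x\dd(x)\,,
\]
and that the two readings of $pq$ agree for objects $p,q$. By iteration, \emph{words} in the objects, including the empty word, act on both sides of $\G_1$, and the two actions commute.

\begin{definition}\label{def:med}
A biaction is \emph{mediating} if it satisfies the following.
\begin{enumerate}
\item[(M1)] For $p\leq\dd(x)$ the restriction of $x$ to $p$ is $xp$, and for $p\leq\cc(x)$ its corestriction to $p$ is $px$. If $pq=p=qp$, then $p\leq q$.
\item[(M2)] Let $g\circ h$ and $g'\circ h'$ be defined, and let $u,u',v,w,w'$ be words. Then
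\[
ugv=u'g'\ \text{ and }\ hw=vh'w'\quad\text{imply}\quad u(g\circ h)w=u'(g'\circ h')w'\,.
\]
\item[(M3)] If $\dd(x)q=q$, then $xq=ug$ for a word $u$ and a morphism $g$ with $\dd(g)=q$. If $q\cc(x)=q$, then $qx=gu$ for a word $u$ and a morphism $g$ with $\cc(g)=q$.
\end{enumerate}
Morphisms between such structures are ordered functors which preserve both actions.
\end{definition}

Fix a mediating biaction. Write $v\equiv v'$ if the words $v,v'$ act in the same way on both sides. This is a congruence on words.

\begin{lemma}\label{lem:cancel}
We have $pp\equiv p$. If $xv=xv'$, then $\dd(x)v\equiv\dd(x)v'$. If $vx=v'x$, then $v\cc(x)\equiv v'\cc(x)$.
\end{lemma}
\begin{proof}
Taking $g=g'$, $h=h'$ and $v$ empty in (M2) gives
\begin{equation}\label{eq:prop}
ug=u'g\Rightarrow u(g\circ h)=u'(g\circ h)\,,\qquad hw=hw'\Rightarrow(g\circ h)w=(g\circ h)w'\,.
\end{equation}
A nonempty word has a \emph{value} in $\G_1$, obtained by regarding one letter as a morphism on which the others act. Adjacent letters give the same value, hence all letters do. If $u,u'$ have the same value, then so do $u\cc(y)$ and $u'\cc(y)$. Applying \eqref{eq:prop} to $\cc(y)\circ y$ gives $uy=u'y$. Dually $yu=yu'$, so $u\equiv u'$.

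The words $pp$ and $p$ have the same value. If $xv=xv'$, then \eqref{eq:prop} applied to $x^{-1}\circ x$ shows that $\dd(x)v$ and $\dd(x)v'$ have the same value. The last claim is dual.
\end{proof}

Given $x,y\in\G_1$, put $h=\dd(x)y$. By Lem.\ \ref{lem:cancel} we have $\dd(x)h=h$, and then $\dd(x)\cc(h)=\cc(h)$. So (M3) allows us to define
\begin{equation}\label{eq:prod}
x\bullet y=u(g\circ h)\,,\qquad\text{where } h=\dd(x)y\,,\quad x\cc(h)=ug\,,\quad\dd(g)=\cc(h)\,.
\end{equation}
By (M2) this does not depend on the choice of $u$ and $g$. If $\dd(x)=\cc(y)$, then $x\bullet y=x\circ y$.

\begin{lemma}\label{lem:bilin}
For every word $v$ we have
\[
(vx)\bullet y=v(x\bullet y)\,,\qquad (xv)\bullet y=x\bullet(vy)\,,\qquad x\bullet(yv)=(x\bullet y)v\,.
\]
\end{lemma}
\begin{proof}
All three are instances of the following claim for words $a,v,w$: if $xv=ax'$ and $yw=vy'$, then $(x\bullet y)w=a(x'\bullet y')$.

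Choose $u,g,h$ for $(x,y)$ and $u',g',h'$ for $(x',y')$ as in \eqref{eq:prod}. From $xv\dd(x')=ax'=xv$ we get $\dd(x)v\dd(x')\equiv\dd(x)v$. So the word $v_1=\dd(x)v\cc(h')$ satisfies
\[
v_1h'=\dd(x)v\dd(x')y'=\dd(x)vy'=\dd(x)yw=hw\,.
\]
It follows that $\cc(h)v_1h'=v_1h'$. Since $v_1$ ends in $\cc(h')$, Lem.\ \ref{lem:cancel} gives $\cc(h)v_1\equiv v_1$. Therefore
\[
ugv_1=x\cc(h)v_1=xv_1=xv\cc(h')=ax'\cc(h')=au'g'\,.
\]
Now (M2) yields $u(g\circ h)w=au'(g'\circ h')$, which is the claim.
\end{proof}

\begin{lemma}\label{lem:assoc}
The product $\bullet$ is associative. For objects $p$ we have $p\bullet x=px$ and $x\bullet p=xp$.
\end{lemma}
\begin{proof}
We use Lem.\ \ref{lem:bilin} throughout. Neither $(x\bullet y)\bullet z$ nor $x\bullet(y\bullet z)$ changes when $y$ is replaced by $h=\dd(x)y\cc(z)$. Lem.\ \ref{lem:cancel} gives $\dd(x)\cc(h)=\cc(h)$ and $\dd(h)\cc(z)=\dd(h)$. By (M3) we can write $x\cc(h)=ug$ and $\dd(h)z=kw$, where $u,w$ are words and $g\circ h\circ k$ is defined. Then $x\bullet t=u(g\circ t)$ whenever $\cc(t)=\cc(h)$, and $t\bullet z=(t\circ k)w$ whenever $\dd(t)=\dd(h)$. Hence
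\[
(x\bullet h)\bullet z=u((g\circ h)\bullet z)=u(g\circ h\circ k)w=(x\bullet(h\circ k))w=x\bullet(h\bullet z)\,.
\]
Finally $p\bullet x=p\bullet(\cc(x)x)=(p\cc(x))\bullet x=p(\cc(x)\bullet x)=px$, and similarly $x\bullet p=xp$.
\end{proof}

\begin{shaded}
\begin{theorem}[ESN-correspondence]\label{thm:ESN}
The functor $\sG$ induces an isomorphism from the category of tame locally involutive semigroups and $*$-homomorphisms to the category of ordered groupoids with mediating biaction. All quasi-involutive, left involutive and right involutive semigroups are tame, and so are all finite locally involutive semigroups. In particular, finite locally involutive semigroups correspond exactly to finite ordered groupoids with mediating biaction.
\end{theorem}
\end{shaded}
\begin{proof}
Let $S$ be tame, with its projections acting on $\sG(S)$ by multiplication. Then (M1) holds by the description of $\sG(S)$, and (M3) is tameness. Axiom (M2) is the computation $ughw=ugvh'w'=u'g'h'w'$. Formula \eqref{eq:prod} returns the product of $S$, since $ugh=x\cc(h)h=xy$.

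Conversely, let $\G$ have a mediating biaction. By Lem.\ \ref{lem:assoc}, $(\G_1,\bullet)$ is a semigroup whose product extends composition and both actions. With $x^*=x^{-1}$ it is a $*$-semigroup having the same $\dd$ and $\cc$ as $\G$. A projection $x$ equals $x\bullet x^*$, so the projections are the objects. By (M1) their order is that of $\G_0$.

Identity \eqref{eq:rev} holds for composable pairs. It also holds for $(x,p)$ with $p\leq\dd(x)$, because the inverse of the restriction $xp$ is the corestriction $px^{-1}$. So the semigroup is locally involutive, and it is tame by (M3). In any ordered groupoid $x\leq y$ means that $x$ is a restriction of $y$. Hence by (M1) the ordered groupoid of $(\G_1,\bullet)$ is $\G$, with the given biaction.

A $*$-homomorphism induces an ordered functor preserving the actions. Such a functor preserves inverses and formula \eqref{eq:prod}, so it is a $*$-homomorphism. The remaining assertions follow from Lem.\ \ref{lem:basic}(3), Lem.\ \ref{lem:tame} and Prop.\ \ref{prop:finite}.
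\end{proof}

\begin{remark}
In a quasi-involutive semigroup, $m=p\cc(x)$ has $\dd(m)\leq\cc(x)$, and $px=m\circ(\dd(m)x)$ is the composite of $m$ with a corestriction of $x$. The same holds on the right. So the biaction is determined by the map $(p,q)\mapsto pq$, which is the mediator of \cite{BF}. Unlike \cite[Def.\ 2.13]{BF}, we do not ask this map to preserve order, and it need not do so. Adjoin an identity $1$ to the rectangular band $\{a,b\}^2$ with transposition. For $p=(a,a)$ and $q=(b,b)$ we have $p\leq1$, but $pq\not\leq q$.
\end{remark}

\subsection{Limits of the correspondence}
\leavevmode\par\vspace{1ex}

The biaction in Thm.\ \ref{thm:ESN} cannot be replaced by a mediator, even for finite left involutive semigroups.

\begin{example}
For a group $H$, equip $H\times H$ with $(a,h)(b,k)=(a,hk)$ and $(a,h)^*=(ah,h^{-1})$. This is the left involutive semigroup \'etale over $H$ given by the regular action, cf.\ \cite{KL}. Its groupoid has $|H|$ objects, one morphism between any two, and the discrete order. Its projections satisfy $pq=p$. These data depend only on $|H|$, whereas the maximal subgroups of the semigroup are isomorphic to $H$. So $\mathbb Z/4$ and $(\mathbb Z/2)^2$ give non-isomorphic semigroups with the same ordered groupoid and the same products of projections.
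\end{example}

Outside the tame class the biaction can fail in turn. Adding further term operations in one morphism and any number of objects does not help.

\begin{shaded}
\begin{theorem}\label{thm:nogo}
There is a countable involutive set $X$ with two products, each making it a locally involutive semigroup, such that:
\begin{enumerate}
\item the two ordered groupoids are equal;
\item for each $x\in X$, the two $*$-subsemigroups generated by $x$ together with all projections are equal, products included;
\item the two semigroups are not isomorphic.
\end{enumerate}
\end{theorem}
\end{shaded}
\begin{proof}
The group $(\mathbb Z/3)^3$ and the Heisenberg group over $\mathbb Z/3$ have order $27$ and exponent $3$. Each consists of an identity and thirteen pairs $\{h,h^{-1}\}$. We may thus place both on one set $H$, with the same identity and the same inversion. Let $X=\mathbb N\times H\times\mathbb N$, with the two products
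\[
(a,h,b)(a',h',b')=(a,hh',b')\,.
\]
For both products the idempotents are the $(a,1,b)$, and distinct idempotents are incomparable.

Let $*$ fix the idempotents. Enumerate the other elements and pair them off recursively. If $x=(a,h,b)$ is the first one not yet paired, put $x^*=(a',h^{-1},b')$ and $x^{**}=x$. Here $a',b'$ are distinct integers which occur neither in $x$ nor in any element paired earlier. For either product this gives a $*$-semigroup, with
\[
\cc(x)=(a,1,b')\,,\qquad\cc(x^*)=(a',1,b)\,.
\]
By the choice of $a'$ and $b'$, the map $\cc$ is injective on the non-idempotent elements.

Suppose that $\dd(x)=\cc(z)$, that is, $\cc(x^*)=\cc(z)$. Then $z=x^*$, or $x=\cc(z)$, or $z=\dd(x)$. In each case \eqref{eq:rev} holds and the two products agree. There are no other special pairs, as distinct idempotents are incomparable. So both semigroups are locally involutive, and they have the same discretely ordered groupoid.

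For either product, the $*$-subsemigroup generated by $(a,h,b)$ and the projections is $\mathbb N\times\{1,h,h^{-1}\}\times\mathbb N$. The products agree there because $h^2=h^{-1}$ in both groups. Finally, the maximal subgroups are abelian for one product and non-abelian for the other.
\end{proof}

\end{document}
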